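\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\newtheorem*{icor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{iexample}{Example}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\ob}{ob}

\title{Right Adjoint Endofunctors of the Category of Categories}
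\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A functor $G:\Cat\to\Cat$ is a \textit{right adjoint} exactly when it is given by diagrams. This means that there are two small categories $K$ and $L$ such that, naturally in $D$, the objects of $G(D)$ are the functors $K\to D$ and its morphisms are the functors $L\to D$. We call $K$ the \textit{shape} of $G$.

\begin{iexample}[some right adjoints]
The opposite category $D^{op}$ and the maximal subgroupoid of $D$ have shape $[0]$. So does the category with the same objects as $D$ whose morphisms are the arrows equipped with a retraction. The functor category $\Fun(K,D)$ has shape $K$. The twisted arrow category $\Tw(D)$ has shape $[1]$, like $\Fun([1],D)$, but the two components of one of its morphisms go in opposite directions.
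\end{iexample}

For categories of modules, right adjoints are classified by bimodules, by the theorem of Eilenberg and Watts (\cite{Eilenberg}, \cite{Watts}). Freyd (\cite{Freyd}) formulated the corresponding problem for arbitrary algebraic structures, where it amounts to determining the coalgebras. The answer is known for groups by work of Kan (\cite{Kan}), and for monoids by work of Bergman (\cite[\S10.6]{Bergman}).

For categories, several special cases are understood. The only autoequivalences are the identity and the opposite, a fact that To\"en (\cite{Toen}) extended to $(\infty,1)$-categories. Foltz, Lair and Kelly (\cite{FLK}) determined the biclosed monoidal structures on $\Cat$, and Velcheva (\cite{Velcheva}) classified the endofunctors of $\Delta$, one of which gives rise to $\Tw$. To our knowledge, the general problem has remained unsolved.

\vspace{0.4cm}

This text gives a structure theorem for all right adjoint endofunctors of $\Cat$, and classifies those whose shape is \textit{noetherian}. This chain condition holds for groupoids, free categories, and posets with finite intervals, and nothing is assumed about $L$. We find that the only equations which can tie together the components of a morphism of diagrams are those already visible in $\Fun([1],D)$ and in $\Tw(D)$.

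\subsubsection*{Conventions}
Composition is written in diagrammatic order: $xy$ is $x$ followed by $y$. The symbol $\Cat$ denotes the ordinary category of small categories and functors.

\subsubsection*{A brief definition of polarised shapes}
A \textit{polarised shape} $\A$ is a functor $q:A\to K$ between small categories, together with a sign $+$ or $-$ for each object of $A$, and a set of objects of $A$ called \textit{rigid}.

It defines a category $G_{\A}(D)$ whose objects are the functors $P:K\to D$. A morphism $\alpha:P\to Q$ is a family of arrows
$$\alpha_a:P(qa)\to Q(qa)\ \text{ for $a$ positive},\qquad \alpha_a:Q(qa)\to P(qa)\ \text{ for $a$ negative}.$$
We require $\alpha_a$ to be an identity when $a$ is rigid. For each morphism $a\to b$ of $A$, with image $\kappa$ in $K$, we also require the commutativity of the square that matches the signs of $a$ and $b$:
\begin{equation}\label{eq:squares}
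\begin{tikzcd}[ampersand replacement=\&]
\bullet\ar[r,"P\kappa"]\ar[d,"\alpha_a"']\&\bullet\ar[d,"\alpha_b"]\\ \bullet\ar[r,"Q\kappa"']\&\bullet
\end{tikzcd}\quad
\begin{tikzcd}[ampersand replacement=\&]
\bullet\ar[r,"P\kappa"]\&\bullet\\ \bullet\ar[u,"\alpha_a"]\ar[r,"Q\kappa"']\&\bullet\ar[u,"\alpha_b"']
\end{tikzcd}\quad
\begin{tikzcd}[ampersand replacement=\&]
\bullet\ar[r,"P\kappa"]\ar[d,"\alpha_a"']\&\bullet\\ \bullet\ar[r,"Q\kappa"']\&\bullet\ar[u,"\alpha_b"']
\end{tikzcd}\quad
\begin{tikzcd}[ampersand replacement=\&]
\bullet\ar[r,"P\kappa"]\&\bullet\ar[d,"\alpha_b"]\\ \bullet\ar[u,"\alpha_a"]\ar[r,"Q\kappa"']\&\bullet
\end{tikzcd}
\end{equation}
The composite $\alpha\beta$ has components $\alpha_a\beta_a$ for $a$ positive and $\beta_a\alpha_a$ for $a$ negative. The last two squares are instances of the dinaturality condition of Dubuc and Street (\cite{DS}).

\subsection*{Summary of results}

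\paragraph{Section 1.}
We translate right adjoints into cocategories, and construct an adjunction between polarised shapes and cocategories. We then reduce to the case where $L$ contains two disjoint copies of $K$.

\paragraph{Section 2.}
We attach a length to each morphism of $L$, and show that a morphism of length $c\geq1$ is a composite of $c$ morphisms of length one. This requires no hypothesis on $K$. By a \textit{forward component} of $G$ we mean an operation, natural in $D$, which sends a morphism $\alpha:P\to Q$ of $G(D)$ to an arrow $P(k)\to Q(l)$, for fixed objects $k,l$ of $K$. A \textit{backward component} produces an arrow $Q(k)\to P(l)$.

\begin{icor}[\ref{cor:variance}]
Let $G:\Cat\to\Cat$ be any right adjoint. There exist a set $M_+$ of forward components and a set $M_-$ of backward components with the following properties.
\begin{enumerate}
\item A morphism $\alpha:P\to Q$ is determined by the arrows $\alpha_m$ for $m\in M_+\amalg M_-$.
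\item For $m\in M_+$ there exist $x,y\in M_+$ such that $(\alpha\beta)_m=\alpha_x\beta_y$ for all composable $\alpha,\beta$.
\item For $m\in M_-$ there exist $x,y\in M_-$ such that $(\alpha\beta)_m=\beta_x\alpha_y$ for all composable $\alpha,\beta$.
\end{enumerate}
\end{icor}

Following Kan and Bergman, we compare the two sides of the coassociativity equation. Their arguments rely on the normal form in a free product, where each letter of a word is well defined. In an amalgamated product over $K$ this fails, because morphisms of $K$ slide from one letter to the next, and a letter can be trivial in one context and not in another. The main step is to show that the letters can be chosen as short as their context makes them appear (lemma \ref{lemma:minimal word}).

\paragraph{Section 3.}
We determine the relations when $K$ is noetherian.

\begin{itheorem}[\ref{theo:classification}]
Every right adjoint $G:\Cat\to\Cat$ of noetherian shape is isomorphic to $G_{\A}$ for a canonical polarised shape $\A$. Natural transformations between two such functors correspond bijectively to morphisms, in the opposite direction, between their canonical polarised shapes.
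\end{itheorem}

When $K$ is terminal and $L$ has one object, this is Bergman's theorem. We deduce that all these functors are built by limits from eight basic ones (corollary \ref{cor:limits}). We also obtain the list of all right adjoints from groupoids to categories (corollary \ref{cor:groupoids}), and the values on ordinary categories of right adjoint endofunctors of $(\infty,1)$-categories with noetherian shape (corollary \ref{cor:infinity}).

Two examples show that the theorem fails without its hypothesis, even for $K$ a poset or a finite monoid. For non-noetherian shapes, we describe generators of $L$ but do not determine the relations.

\section{Cocategories and polarised shapes}

\subsection{Cocategories}

\begin{definition}
A \textit{cocategory} is a functor $X:\Delta\to\Cat$, $[n]\mapsto X^n$, such that the canonical functor $X^1\amalg_{X^0}\dots\amalg_{X^0}X^1\to X^n$ is an isomorphism for all $n\geq2$. Its \textit{shape} is $X^0$.
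\end{definition}

A cocategory $X$ defines a functor $G_X$, where $G_X(D)$ is the category with nerve $\Hom(X^\bullet,D)$.

\begin{prop}\label{prop:representable}
The assignment $X\mapsto G_X$ is an anti-equivalence between cocategories and right adjoint endofunctors of $\Cat$.
\end{prop}
\begin{proof}
The functor $C\mapsto\operatorname{colim}_{[n]\to C}X^n$ is left adjoint to $G_X$. If $F$ is left adjoint to $G$, then $[n]\mapsto F[n]$ is a cocategory representing $G$. Full faithfulness is the Yoneda lemma.
\end{proof}

\begin{notation}
Given a cocategory $X$, we set $K:=X^0$ and $L:=X^1$. We write $p:X^n\to K$ for the functor induced by $[n]\to[0]$, and say that $x$ \textit{lies over} $p(x)$. The images of an object $k$ and a morphism $\kappa$ of $K$ under the vertex $i\in[n]$ are written $k^i$ and $\kappa^i$.

The category $X^n$ is glued from $n$ \textit{copies} of $L$, the $j$-th of which joins the vertices $j-1$ and $j$. For $n=2$ we call them the \textit{lower} and the \textit{upper} copy, and write $x'$ and $x''$ for the two images of a morphism $x$ of $L$. The maps $[1]\to[2]$ and $[1]\to[3]$ that preserve the endpoints induce
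$$\delta:L\to X^2\qquad\text{and}\qquad\delta_3:L\to X^3.$$
The two codegeneracies $\sigma',\sigma'':X^2\to L$ are called the \textit{collapses}. They satisfy $\sigma'(\delta x)=\sigma''(\delta x)=x$ and
$$\sigma'(x')=x,\quad\sigma'(x'')=p(x)^1,\qquad\sigma''(x')=p(x)^0,\quad\sigma''(x'')=x.$$
We say that $\sigma'$ \textit{keeps} the lower copy and that $\sigma''$ keeps the upper one.
\end{notation}

\begin{remark}\label{rem:symmetry}
Cocategories have two symmetries. Reversing the order of each $[n]$ exchanges the lower and upper copies. Replacing each $X^n$ by its opposite reverses the order of composition.
\end{remark}

\subsection{Polarised shapes}

Polarised shapes are defined in the introduction. A morphism between them is a commutative square of functors that preserves signs and rigid objects.

\begin{construction}
Let $\A$ be a polarised shape. Let $L_{\A}$ be obtained from $K\amalg K$ by adjoining a morphism $g_a:(qa)^0\to(qa)^1$ for each positive $a$ and a morphism $g_a:(qa)^1\to(qa)^0$ for each negative $a$. We force $g_a$ to be an identity when $a$ is rigid. For each morphism $a\to b$ with image $\kappa$, we impose the relevant square of \eqref{eq:squares}, with $\kappa^0,\kappa^1,g$ in place of $P\kappa,Q\kappa,\alpha$. Omitting superscripts, these relations read
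\begin{equation}\label{eq:relations}
\kappa g_b=g_a\kappa\ \text{ if the signs agree},\qquad g_a\kappa g_b=\kappa\ \text{ if they differ}.
\end{equation}
Functors $L_{\A}\to D$ are the morphisms of $G_{\A}(D)$. Hence $G_{\A}$ is represented by a cocategory $X_{\A}$ with $X^0_{\A}=K$ and $X^1_{\A}=L_{\A}$.
\end{construction}

\begin{definition}
Let $X$ be a cocategory and $k$ an object of $K$. A \textit{positive grouplike} at $k$ is a morphism $g:k^0\to k^1$ over $\id_k$ with $\delta(g)=g'g''$. A \textit{negative grouplike} at $k$ is a morphism $g:k^1\to k^0$ over $\id_k$ with $\delta(g)=g''g'$.
\end{definition}

The definition of identities and composites in $G_{\A}(D)$ says that each $g_a$ is a grouplike of $X_{\A}$, with the sign of $a$.

\begin{construction}
We define the \textit{canonical polarised shape} $\A(X)$ of a cocategory $X$. The objects of $A$ are the grouplikes together with their sign, and the rigid ones are those which are identities of $L$. A morphism from $g$, at $k$, to $h$, at $l$, is a morphism $\kappa:k\to l$ of $K$ for which \eqref{eq:relations} holds in $L$.

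To see that these morphisms compose, let $\kappa:g\to h$ and $\lambda:h\to i$. If $g$ and $h$ have the same sign, then $\kappa\lambda i=\kappa h\lambda=g\kappa\lambda$ or $g\kappa\lambda i=\kappa h\lambda i=\kappa\lambda$, depending on the sign of $i$. If they have different signs, then $g\kappa\lambda i=g\kappa h\lambda=\kappa\lambda$ or $\kappa\lambda i=g\kappa h\lambda i=g\kappa\lambda$.

A morphism of cocategories $X_{\A}\to X$ consists of a functor between the shapes and a choice of grouplikes satisfying the defining relations of $L_{\A}$. This is the same as a morphism $\A\to\A(X)$. The functor $\A\mapsto X_{\A}$ is therefore left adjoint to $X\mapsto\A(X)$. We denote the counit by
$$\varphi:X_{\A(X)}\to X.$$
\end{construction}

\subsection{Separated cocategories}

\begin{definition}
A cocategory is \textit{separated} if $K\amalg K\to L$ is bijective on objects. In this case $\ob X^n=\ob K\times[n]$, and we say that $k^i$ has \textit{level} $i$. We write $\kappa$ for $\kappa^i$ when the level is determined by the context.
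\end{definition}

We use the following standard property of the canonical model structure on $\Cat$ (\cite{JT}): a pushout along a functor that is injective on objects is a homotopy pushout, and so is invariant under equivalences of spans.

\begin{lemma}\label{lemma:separated}
For every cocategory $X$ there is a separated cocategory $\widetilde X$ of the same shape, and a morphism $\widetilde X\to X$ that is fully faithful and surjective on objects in each degree. If the counit $\varphi$ is invertible for $\widetilde X$, it is invertible for $X$.
\end{lemma}
\begin{proof}
Let $z$ be an object of $L$. As $\ob$ preserves colimits, $\delta(z)$ has the form $y'$ or $y''$. Applying $\sigma''$ or $\sigma'$ gives $z=p(y)^0$ or $z=p(y)^1$. The cosimplicial map $\ob K\times[n]\to\ob X^n$ is thus surjective. Let $\widetilde X^n$ have object set $\ob K\times[n]$ and the hom-sets induced from $X^n$, and set $\widetilde L:=\widetilde X^1$. The functor $\widetilde L\amalg_K\dots\amalg_K\widetilde L\to\widetilde X^n$ is bijective on objects, and it is an equivalence by the property just recalled. So $\widetilde X$ is a cocategory.

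An equality $k^0=l^1$ in $L$ forces $k=l$, as one sees by applying $p$. In that case the identity of $k^0$ defines an invertible positive grouplike $\iota_k$ of $\widetilde X$, and $L$ is obtained from $\widetilde L$ by forcing all the $\iota_k$ to be identities. Likewise $\A(X)$ is obtained from $\A(\widetilde X)$ by declaring the $\iota_k$ and their inverses rigid. This proves the last assertion.
\end{proof}

\section{Monotone morphisms}

\begin{definition}\label{defi:monotone}
A morphism $m:k^0\to l^1$ of $L$ is \textit{ascending} if $\delta(m)=x'y''$ for some $x:k^0\to j^1$ and $y:j^0\to l^1$. A morphism $m:k^1\to l^0$ is \textit{descending} if $\delta(m)=x''y'$ for some $x:k^1\to j^0$ and $y:j^1\to l^0$. In both cases $m$ is called \textit{monotone}.
\end{definition}

Our goal in this section is the following theorem.

\begin{theorem}\label{theo:monotone}
For every cocategory $X$, the category $L$ is generated by the two images of $K$ and the monotone morphisms. Moreover, in definition \ref{defi:monotone}, one can choose $x$ and $y$ ascending when $m$ is ascending, and descending when $m$ is descending.
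\end{theorem}

\begin{cor}\label{cor:variance}
Every right adjoint $G:\Cat\to\Cat$ admits sets of components $M_+$ and $M_-$ with the three properties listed in the introduction.
\end{cor}
\begin{proof}
Write $G=G_X$. Let $M_+$ and $M_-$ be the sets of ascending and descending morphisms, and let $\alpha_m$ be the value of $\alpha:L\to D$ on $m$.
\end{proof}

By lemma \ref{lemma:separated}, it suffices to treat separated cocategories. We fix one, $X$, for the rest of the section.

\subsection{Reduced tensors}

\begin{definition}
Let $n\geq2$. A \textit{word} of $X^n$ is a composable sequence $(y_0,\dots,y_r)$ of morphisms, called \textit{letters}, each taken in a specified copy of $L$. We require that consecutive letters lie in different copies, and that the source of $y_0$ and the target of $y_r$ have level $0$ or $n$. The $r$ places between consecutive letters are the \textit{junctions}. At a junction of level $j$, the two letters lie in the copies $j$ and $j+1$.

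A \textit{slide} replaces $(\dots,y\kappa,z,\dots)$ by $(\dots,y,\kappa z,\dots)$, or conversely, where $\kappa$ is a morphism of $K$ placed at the level of the junction. A \textit{tensor} is a class of words modulo slides. The composite of a tensor $T$ is written $|T|$.
\end{definition}

\begin{definition}
An index $0<i<r$ is a \textit{turn} of $T$ if $y_{i-1}$ and $y_{i+1}$ lie in the same copy. Both ends of $y_i$ then have the same level, which we call the level of the turn. We define two tensors:
\begin{itemize}
\item[$-$] $e_iT$, obtained by replacing $y_i$ by $p(y_i)$;
\item[$-$] $d_iT$, obtained by replacing $y_{i-1},y_i,y_{i+1}$ by the single letter $y_{i-1}\,p(y_i)\,y_{i+1}$.
\end{itemize}
Both operations are compatible with slides. The tensor $T$ is \textit{degenerate at $i$} if $e_iT=T$, or equivalently if it is represented by a word whose $i$-th letter belongs to $K$. It is \textit{reduced} if it is degenerate at no turn.
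\end{definition}

The next proof is modelled on that of the Eilenberg--Zilber lemma.

\begin{lemma}\label{lemma:reduced}
A morphism of $X^n$ whose ends have level $0$ or $n$ is the composite of a unique reduced tensor. This tensor is obtained from any tensor with the same composite by repeatedly applying $d_i$ at degenerate turns.
\end{lemma}
\begin{proof}
A morphism of the colimit $X^n$ is a non-empty composable sequence of morphisms of the copies, modulo two moves. The first composes two consecutive terms of the same copy. The second transfers a term $\kappa^j$, with $0<j<n$, between the copies $j$ and $j+1$.

Composing maximal runs of terms in the same copy turns a sequence into a word, which the first move does not affect. In the second move, $\kappa^j$ is neither the first nor the last term, because of the condition on the ends. If its two neighbours lie in different copies, the word changes by a slide. Otherwise, the two words represent tensors $T$ and $d_iT$, with $T$ degenerate at $i$. The morphisms under consideration are therefore the tensors modulo the reductions $T\leadsto d_iT$ at degenerate turns.

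Reductions shorten words, so by Newman's lemma (\cite{Newman}) it remains to check local confluence. Suppose that $T$ is degenerate at $i<j$. Applying $e_j$ to a word for $T$ whose $i$-th letter is in $K$ gives a word for $T$ in which both letters are in $K$. If $j=i+1$, it follows that $d_iT$ and $d_jT$ are represented by words that differ by a slide. If $j\geq i+2$, then $d_iT$ is degenerate at $j-2$, the tensor $d_jT$ is degenerate at $i$, and $d_{j-2}(d_iT)=d_i(d_jT)$.
\end{proof}

\subsection{The length of a morphism}

\begin{definition}
For a morphism $m$ of $L$, we write $T(m)$ for the reduced tensor of $\delta(m)$. The \textit{length} $\ell(m)$ is its number of junctions.
\end{definition}

\begin{remark}\label{rem:length}
A tensor with composite $\delta(m)$ has at least $\ell(m)$ junctions, with equality only for $T(m)$. Concatenating words gives $\ell(m_1m_2)\leq\ell(m_1)+\ell(m_2)$. Since the two copies alternate, $\ell(m)$ is odd exactly when $m$ changes level.

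If $\ell(m)=0$, then $\delta(m)$ lies in one copy, and the collapse that does not keep this copy shows that $m$ belongs to $K$. The converse is clear. The monotone morphisms are those of length $1$, and they are stable under composition with morphisms of $K$.
\end{remark}

\begin{construction}\label{cons:expansion}
Suppose that $c:=\ell(m)\geq1$, and choose a word $(y_0,\dots,y_c)$ for $T(m)$. Place its lower letters in the first copy of $X^3$. Replace each upper letter $y_i$ by a word for $T(y_i)$, placed in the copies $2$ and $3$, which we call the \textit{$i$-th block}. This gives a tensor $R_0$ with composite $\delta_3(m)$.

Turns of level $2$ are interior to the blocks. Let $R$ be obtained from $R_0$ by reducing degenerate turns of level $2$ as long as possible, and let $c_i$ be the number of junctions inside the $i$-th block of $R$.

Composing each block produces a sequence of morphisms taken alternately in $L$ and in $X^2$, well defined up to slides. We call it the \textit{contraction}. A reduction at level $2$ does not change the contraction, as one sees on a word whose degenerate letter is in $K$. So $R$ and $R_0$ have the same contraction. Each collapse $\sigma$ fixes the morphisms $\kappa^0$, so applying it to the blocks of the contraction gives a well-defined tensor $\sigma_*R$ of $X^2$, and
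$$\sigma_*R=\sigma_*R_0=T(m).$$
\end{construction}

\begin{lemma}\label{lemma:count}
In construction \ref{cons:expansion}, every $c_i$ is at least $1$, the tensor $R$ is reduced, and $\sum_ic_i=c$. In particular, for every $m$, the reduced tensor of $\delta_3(m)$ has $2\ell(m)$ junctions.
\end{lemma}
\begin{proof}
Suppose that $c_i=0$. The $i$-th block is a single letter with an end at level $1$, so it lies in the second copy. It then has no end at level $0$ or $3$, whence $0<i<c$. The $i$-th letter of $\sigma''_*R=T(m)$ belongs to $K$, which contradicts the fact that $T(m)$ is reduced.

Consequently, the turns of level $1$ of $R$ are letters of the first copy. If $R$ were degenerate at one of them, $\sigma'_*R=T(m)$ would be degenerate too. Hence $R$ is the reduced tensor of $\delta_3(m)$.

This tensor has $c$ junctions of level $1$ and $\sum_ic_i$ junctions of level $2$. Expanding the lower letters instead of the upper ones shows that it has $c$ junctions of level $2$. The last assertion follows when $\ell(m)\geq1$, and is clear when $\ell(m)=0$.
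\end{proof}

\begin{definition}
Let $0<i<\ell(m)$, and let $\sigma$ be the collapse that keeps the copy containing the $i$-th letter of $T(m)$. We set $\partial_im:=\sigma|e_iT(m)|$. This morphism is parallel to $m$ and lies over $p(m)$.
\end{definition}

\begin{lemma}\label{lemma:shrink}
We have $\ell(\partial_im)<\ell(m)$.
\end{lemma}
\begin{proof}
By symmetry, we can assume that $y_i$ is an upper letter. Then $\delta(\partial_im)$ is the product, over $j$, of $\delta(y_j)$ when $y_j$ is an upper letter with $j\neq i$, and of $p(y_j)^0$ otherwise. This product depends only on the contraction of $R_0$, so we can compute it from $R$. We get a word with $\sum_{j\neq i}c_j=c-c_i$ junctions, and $c_i\geq1$ by lemma \ref{lemma:count}.
\end{proof}

\begin{lemma}\label{lemma:shorten}
Suppose that $m=u\kappa$ with $\kappa$ in $K$. There exists $\bar u$ over $p(u)$ such that $m=\bar u\kappa$ and $\ell(\bar u)=\ell(m)$. The same holds for a factorisation $m=\kappa u$.
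\end{lemma}
\begin{proof}
Choose $\bar u$ over $p(u)$, with $m=\bar u\kappa$, of minimal length. Multiplying the last letter of $T(\bar u)$ by $\kappa$ gives a tensor with composite $\delta(m)$. If it were degenerate at $i$, we would have $(\partial_i\bar u)\kappa=m$, contradicting lemma \ref{lemma:shrink}. This tensor is thus $T(m)$. The other case is symmetric.
\end{proof}

\subsection{Decomposition into monotone morphisms}

\begin{lemma}\label{lemma:minimal word}
Suppose that $c:=\ell(m)\geq1$. Then $T(m)$ is represented by a word $(y_0,\dots,y_c)$ such that $\ell(y_i)\geq1$ for all $i$, and
$$\sum_{i\text{ even}}\ell(y_i)=c=\sum_{i\text{ odd}}\ell(y_i).$$
\end{lemma}
\begin{proof}
Choose a word for $T(m)$ that minimises $\sum_i\ell(y_i)$, and apply construction \ref{cons:expansion} to it. Suppose that $R_0$ is degenerate at a turn $t$ of level $2$, which is the $a$-th letter of the $i$-th block. Let $\sigma$ be the collapse that keeps the copy containing the $a$-th letter of $T(y_i)$. Then
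$$T(m)=\sigma_*R_0=\sigma_*(e_tR_0)$$
is represented by the word in which $y_i$ is replaced by $\partial_ay_i$. This contradicts minimality, by lemma \ref{lemma:shrink}.

So $R=R_0$, and $c_i=\ell(y_i)$ for each upper letter. Lemma \ref{lemma:count} gives the assertions about upper letters. Those about lower letters follow by symmetry, for the same word.
\end{proof}

\begin{prop}\label{prop:decomposition}
A morphism $m$ of length $c\geq1$ is a composite of $c$ monotone morphisms.
\end{prop}
\begin{proof}
We use induction on $c$, and can assume $c\geq2$. Take a word as in lemma \ref{lemma:minimal word}, and apply the collapse that keeps the copy of $y_0$. We get
$$m=y_0\,p(y_1)\,y_2\,p(y_3)\cdots.$$
There are at least two letters of even index, and their lengths are positive with sum $c$. The induction hypothesis applies to each of them, and the morphisms $p(y_i)$ can be absorbed by remark \ref{rem:length}.
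\end{proof}

\begin{proof}[Proof of theorem \ref{theo:monotone}]
The first assertion follows from proposition \ref{prop:decomposition} and remark \ref{rem:length}. The second is the case $c=1$ of lemma \ref{lemma:minimal word}.
\end{proof}

\section{Right adjoints of noetherian shape}

\subsection{The classification and its consequences}

We borrow the following notion from Garside theory (\cite{Garside}).

\begin{definition}
A morphism $f_1$ of a category $K$ is a \textit{proper factor} of $f$ if $f=\lambda f_1\rho$ for some $\lambda$ and $\rho$ that are not both invertible. The category $K$ is \textit{noetherian} if there is no infinite sequence $f_0,f_1,\dots$ in which each term is a proper factor of the preceding one.
\end{definition}

\begin{example}
Groupoids, free categories, posets with finite intervals, and finite categories whose endomorphisms are invertible are noetherian. So is every category admitting a functor to the monoid $(\mathbb N,+)$ that sends only isomorphisms to $0$.
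\end{example}

\begin{remark}\label{rem:invertible}
In a noetherian category, if $f=\lambda\rho$ is invertible, then so are $\lambda$ and $\rho$. Otherwise neither is invertible, and the equalities $f=\lambda\rho$ and $\lambda=f(f^{-1}\lambda)$ make $f$ and $\lambda$ proper factors of each other.
\end{remark}

\begin{theorem}\label{theo:classification}
If $X$ is a cocategory of noetherian shape, the counit $\varphi:X_{\A(X)}\to X$ is an isomorphism. Consequently $G_X\cong G_{\A(X)}$, and for every cocategory $Z$, natural transformations $G_Z\to G_X$ correspond bijectively to morphisms of polarised shapes $\A(X)\to\A(Z)$.
\end{theorem}

The second sentence follows from the first by adjunction and proposition \ref{prop:representable}. We draw some consequences before turning to the proof.

\begin{cor}\label{cor:limits}
Every right adjoint of noetherian shape belongs to the closure under limits of eight functors: those sending $D$ to $D$, $\Fun([1],D)$, $\Tw(D)$, their three opposites, the discrete category on the objects of $D$, and the codiscrete category on the arrows of $D$.
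\end{cor}
\begin{proof}
Let $C_K(D)$ be the codiscrete category on $\Hom(K,D)$. The assignment $K\mapsto C_K$ sends colimits to limits, and $[1]$ generates $\Cat$ under colimits. So every $C_K$ belongs to the closure.

By definition, $G_{\A}(D)$ is the limit of the following diagram. It contains $C_K(D)$. For each object $a$ of $A$, it contains a copy of $D$ or $D^{op}$, compared with $C_K(D)$ in $C_{[0]}(D)$. For each morphism of $A$, it contains one of the four categories given by \eqref{eq:squares}, which projects to the terms of its source and target and is compared with $C_K(D)$ in $C_{[1]}(D)$. Finally, the discrete category on the objects of $D$ maps to the term of each rigid object.
\end{proof}

\begin{cor}\label{cor:groupoids}
Let $G:\Gpd\to\Cat$ be a right adjoint. There exist a groupoid $K$, a functor $q:A\to K$ and a set $A_0$ of objects of $A$ with the following property. The objects of $G(D)$ are the functors $K\to D$, and its morphisms are the natural transformations between their restrictions along $q$ whose components at $A_0$ are identities.
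\end{cor}
\begin{proof}
The inclusion $\Gpd\to\Cat$ preserves colimits, so $G$ is represented by a cocategory whose shape is a groupoid. By theorem \ref{theo:classification}, it is the restriction of some $G_{\A}$. When $D$ is a groupoid, inverting the negative components turns each square of \eqref{eq:squares} into the first one.
\end{proof}

\begin{cor}\label{cor:infinity}
Let $G$ be a right adjoint endofunctor of the $(\infty,1)$-category of small $(\infty,1)$-categories, with left adjoint $F$. Suppose that the homotopy category of $F[0]$ is noetherian. There exist a polarised shape $\A$ and an equivalence $G(D)\simeq G_{\A}(D)$, natural in the ordinary category $D$.
\end{cor}
\begin{proof}
Choose a set $O$ and an essentially surjective functor $O\to F[0]$. As in lemma \ref{lemma:separated}, the induced functor from the set $O\times[n]$ to $F[n]$ is essentially surjective. Let $X^n$ be the category with object set $O\times[n]$ and the hom-sets of the homotopy category of $F[n]$. Taking homotopy categories preserves homotopy pushouts, so the argument of lemma \ref{lemma:separated} shows that $X$ is a separated cocategory.

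The complete Segal space of $G(D)$ is $[n]\mapsto\Fun(X^n,D)^{\simeq}$. It receives an essentially surjective map from the nerve of $G_X(D)$. This map is fully faithful: as $K\amalg K\to L$ is bijective on objects, $\Fun(L,D)^\simeq\to\Fun(K\amalg K,D)^\simeq$ is a discrete fibration, and its fibres are the hom-sets of $G_X(D)$. A fully faithful and essentially surjective map of Segal spaces becomes an equivalence after completion (\cite[theorem 7.7]{Rezk}). So $G(D)\simeq G_X(D)$, and theorem \ref{theo:classification} applies.
\end{proof}

\subsection{Expressions}

This subsection and the next one contain the proof of theorem \ref{theo:classification}. By lemma \ref{lemma:separated}, we can assume that $X$ is separated. We set $Y:=X_{\A(X)}$ and $M:=Y^1$. There is no rigid object, so $Y$ is separated and section 2 applies to it as well. The functor $\varphi:M\to L$ is bijective on objects and does not increase lengths. We have to show that it is bijective on morphisms.

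\begin{definition}
An \textit{expression} of \textit{degree} $c$ is a formal composite
$$E=\kappa_0g_1\kappa_1\cdots g_c\kappa_c,$$
where the $g_i$ are grouplikes of $X$ and the $\kappa_i$ are morphisms of $K$, placed alternately at the two levels. It lies over $\kappa_0\cdots\kappa_c$. It has a \textit{value} $w$ in $M$, and a value $\varphi(w)$ in $L$.

We associate to $E$ the tensor $T_E$ of $Y^2$ with letters
$$y_0=\kappa_0g_1,\qquad y_i=g_i\kappa_ig_{i+1}\quad(0<i<c),\qquad y_c=g_c\kappa_c,$$
where $y_i$ is placed in the lower copy if $\kappa_i$ has level $0$, and in the upper copy otherwise. For $c=0$ the only letter is $\kappa_0$. As the $g_i$ are grouplike, $|T_E|=\delta(w)$. In particular $\ell(w)\leq c$.
\end{definition}

\begin{lemma}\label{lemma:expression}
Every morphism $m$ of $L$ is the value of an expression of degree $\ell(m)$. In particular, $\varphi$ is surjective. If $m$ lies over an identity, it is a composite of $\ell(m)$ grouplikes.
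\end{lemma}
\begin{proof}
By proposition \ref{prop:decomposition}, it suffices for the first assertion to write a monotone $m$ as $\lambda g\rho$. We can assume that $m$ is ascending, and we use noetherian induction on $p(m)$. By theorem \ref{theo:monotone}, $\delta(m)=x'y''$ with $x$ and $y$ ascending. The two collapses give
$$m=x\,p(y)=p(x)\,y.$$
If $p(y)$ or $p(x)$ is not invertible, the induction hypothesis applies to $x$ or to $y$ respectively. If both are invertible, the morphism
$$g:=m\,p(m)^{-1}=x\,p(x)^{-1}=p(x)\,y\,p(m)^{-1}$$
lies over an identity and satisfies $\delta(g)=g'g''$.

If $m$ lies over an identity, all the $\kappa_i$ of its expression are invertible, by remark \ref{rem:invertible}. A conjugate $\kappa g\kappa^{-1}$ of a grouplike is a grouplike, so we can move all the $\kappa_i$ to the right, where their product is the identity.
\end{proof}

For $1\leq a\leq b\leq c$, let $E_{a,b}$ be the expression obtained from $E$ by erasing the $g_i$ with $i<a$ or $i>b$, that is, $E_{a,b}=(\kappa_0\cdots\kappa_{a-1})g_a\kappa_a\cdots g_b(\kappa_b\cdots\kappa_c)$.

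\begin{lemma}\label{lemma:local}
Let $E$ be an expression of degree $c$ whose value $m$ in $L$ has length less than $c$. There exists $0<j<c$ such that, whenever $a\leq j<b$, the tensor $\varphi T_{E_{a,b}}$ is degenerate at the letter $g_j\kappa_jg_{j+1}$.
\end{lemma}
\begin{proof}
Consider the tensor $S=(y_0,g_1,y_1,\dots,g_c,y_c)$ of $X^3$, where the $g_i$ are placed in the second copy and the $y_i$ in the first or third. Its composite is $\delta_3(m)$ and it has $2c$ junctions. By lemma \ref{lemma:count} it is not reduced, so it is degenerate at some letter $y_j$ with $0<j<c$.

Send a word $(z_0,x_1,z_1,\dots,x_c,z_c)$ for $S$ to the word of $X^2$
$$\big(\,p(z_0x_1\cdots z_{a-1})\,x_a,\ \ z_a\,p(x_{a+1}),\ \dots,\ z_{b-2}\,p(x_{b-1}),\ \ z_{b-1},\ \ x_b\,p(z_b\cdots z_c)\,\big).$$
This operation is compatible with slides, so the result always represents $\varphi T_{E_{a,b}}$. It remains to apply it to a word with $z_j$ in $K$.
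\end{proof}

\begin{definition}
Let $T=(y_0,\dots,y_c)$ be a tensor of $X^2$ or $Y^2$ whose composite lies over $f$, and let $0\leq l\leq c$. Let $\sigma$ be the collapse that does not keep the copy of $y_l$. The \textit{head} and the \textit{tail} of $T$ at $l$ are
$$h_l(T):=\sigma(y_0\cdots y_{l-1})\,p(y_l\cdots y_c),\qquad t_l(T):=p(y_0\cdots y_l)\,\sigma(y_{l+1}\cdots y_c),$$
where the morphisms of $K$ are placed at the level onto which $\sigma$ sends that copy. Both are invariant under slides and lie over $f$.

The tensor $T$ is \textit{concentrated at $k$} if it is represented by a word in which every letter other than $y_k$ lies over an isomorphism. It is \textit{concentrated} if this holds for some $k$. An expression is \textit{concentrated at $k$} if it has the form $g_1\cdots g_k\,f\,g_{k+1}\cdots g_c$.
\end{definition}

\begin{remark}\label{rem:heads}
The head $h_l(T_E)$ is the value of the expression obtained by erasing $g_{l+1},\dots,g_c$ from $E$. The tail $t_l(T_E)$ is the value of the one obtained by erasing $g_1,\dots,g_l$.

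If $T$ is concentrated at $k$, then $h_l(T)$ has the form $uf$ for $l\leq k$, and $t_l(T)$ has the form $fv$ for $l\geq k$, with $u$ and $v$ over identities. When $T$ is a tensor of $X^2$, lemmas \ref{lemma:shorten} and \ref{lemma:expression} allow us to take for $u$ a composite of $\ell(h_l(T))$ grouplikes, and for $v$ a composite of $\ell(t_l(T))$ grouplikes.
\end{remark}

\subsection{Relations}

We prove that $\varphi$ is injective by noetherian induction. We therefore fix a morphism $f$ of $K$, and assume that $\varphi$ is injective on the morphisms lying over any proper factor of $f$. All the expressions and tensors below lie over $f$.

\begin{lemma}\label{lemma:exchange}
Let $T$ and $\bar T$ be tensors of $Y^2$ with $\varphi T=\varphi\bar T$, and let $\sigma$ be a collapse such that $\sigma|T|\neq\sigma|\bar T|$. Then $T$ and $\bar T$ are concentrated, and $\varphi T$ is concentrated at a letter of the copy kept by $\sigma$.
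\end{lemma}
\begin{proof}
Call \textit{exchange} the replacement of one letter by a different morphism with the same image under $\varphi$. As $\varphi$ is surjective, a slide in $X^2$ lifts to a slide in $Y^2$, possibly preceded by an exchange. A word for $T$ is thus linked to a word for $\bar T$ by a sequence of slides and exchanges.

By the induction hypothesis, an exchanged letter does not lie over a proper factor of $f$. By remark \ref{rem:invertible}, all the other letters of that word lie over isomorphisms. Slides leave $\sigma|T|$ unchanged, and so do exchanges in the copy not kept by $\sigma$. Some exchange must then take place in the copy kept by $\sigma$, which proves the last assertion. The first and last exchanges of the sequence show that $T$ and $\bar T$ are concentrated.
\end{proof}

\begin{lemma}\label{lemma:concentrated}
Let $E$ be an expression of degree $c$ such that $T_E$ is concentrated. Its value $w$ in $M$ is the value of a concentrated expression of degree at most $c$.
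\end{lemma}
\begin{proof}
Suppose first that $f$ is invertible. Then every $\kappa_i$ is invertible. For a grouplike $g$ and its conjugate $\bar g:=\kappa g\kappa^{-1}$, the equality $\kappa g=\bar g\kappa$ is one of the defining relations \eqref{eq:relations} of $M$. We can use these relations to move all the $\kappa_i$ to the right.

Suppose now that $f$ is not invertible, and that $T_E$ is concentrated at $k$. Applying the collapse that does not keep the copy of the $k$-th letter gives $w=ufv$, where $u$ and $v$ lie over identities, $uf=h_k(T_E)$ and $fv=t_k(T_E)$. These last two morphisms have length at most $k$ and $c-k$. By lemma \ref{lemma:shorten}, applied to $Y$, we can assume that $\ell(u)\leq k$ and $\ell(v)\leq c-k$.

By lemma \ref{lemma:expression}, $\varphi(u)$ and $\varphi(v)$ are composites of at most $k$ and $c-k$ grouplikes. The identities of the source and target of $f$ are proper factors of $f$, so $u$ and $v$ are the corresponding composites in $M$.
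\end{proof}

\begin{proof}[Proof of theorem \ref{theo:classification}]
Every morphism of $M$ is the value of an expression. It is thus enough to prove the following assertion for all $c$.
\begin{quote}
$(H_c)$ Two expressions over $f$, of degree at most $c$, that have the same value in $L$ have the same value in $M$.
\end{quote}
This is clear for $c=0$. Assume $(H_{c-1})$. Let $E$ be an expression of degree $c$, with value $w$ in $M$ and $m$ in $L$. Let $\bar E$ be an expression of degree $\ell(m)$ with value $m$ in $L$, and let $\bar w$ be its value in $M$. It suffices to show that $w=\bar w$, and we suppose that this fails. By $(H_{c-1})$,
\begin{equation}\label{eq:minimal}
w\text{ is not the value of an expression of degree less than }c.
\end{equation}

\medskip\noindent\textit{First case: $\ell(m)=c$.}
By remark \ref{rem:length}, $\varphi T_E=T(m)=\varphi T_{\bar E}$. Lemma \ref{lemma:exchange} applies to both collapses. Hence $T(m)$ is concentrated at two indices $k_1<k_2$. Using also lemma \ref{lemma:concentrated}, we can assume that $E$ and $\bar E$ are concentrated expressions of degree $c$.

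Suppose that $c=1$. Then $k_1=0$ and $k_2=1$, and remark \ref{rem:heads} gives grouplikes $g$ and $h$ with $m=gf=fh$ in $L$. The expression $E$ has the form $g_1f$ or $fg_1$. The equality $g_1f=fh$ or $gf=fg_1$ holds in $L$, so it is a defining relation of $M$, and so is $gf=fh$. Thus $w=gf$ in $M$. Similarly $\bar w=gf$, which is a contradiction.

Suppose that $c\geq2$, and choose $l$ with $0<l<c$ and $k_1\leq l\leq k_2$. By remark \ref{rem:heads}, $h_l(T(m))=uf$ and $t_l(T(m))=fv$, where $u$ and $v$ are composites of at most $l$ and $c-l$ grouplikes. By $(H_{c-1})$, the equalities $h_l(T_E)=uf$ and $t_l(T_E)=fv$ hold in $M$. If $E$ is concentrated at an index $k\geq l$, then
$$w=g_1\cdots g_l\;t_l(T_E)=g_1\cdots g_l\,fv=h_l(T_E)\,v=ufv.$$
If it is concentrated at an index $k\leq l$, then
$$w=h_l(T_E)\;g_{l+1}\cdots g_c=uf\,g_{l+1}\cdots g_c=u\,t_l(T_E)=ufv.$$
The same computation for $\bar E$ gives $\bar w=ufv$, again a contradiction.

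\medskip\noindent\textit{Second case: $\ell(m)<c$.}
The tensor $\varphi T_E$ is degenerate at some index $i$, so $c\geq2$ and $\varphi T_E=\varphi(e_iT_E)$. If $\sigma$ keeps the copy of the $i$-th letter, then $\sigma|e_iT_E|$ is the value of the expression obtained by erasing $g_i$ and $g_{i+1}$. It differs from $w$ by \eqref{eq:minimal}. By lemmas \ref{lemma:exchange} and \ref{lemma:concentrated}, we can assume that
$$E=g_1\cdots g_k\,f\,g_{k+1}\cdots g_c.$$

Let $j$ be given by lemma \ref{lemma:local}. If $j=k$, taking $(a,b)=(k,k+1)$ and applying a collapse gives $g_kfg_{k+1}=f$ in $L$. This is a defining relation of $M$, which contradicts \eqref{eq:minimal}. If $j<k$, taking $(a,b)=(j,k)$ shows that the value in $L$ of the subexpression $g_j\cdots g_kf$ has length less than $k-j+1$. Unless $k-j+1=c$, lemma \ref{lemma:expression} and $(H_{c-1})$ let us shorten this subexpression in $M$, which contradicts \eqref{eq:minimal} again. The case $j>k$ is symmetric. We have shown that
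\begin{equation}\label{eq:ends}
\begin{gathered}
\text{for every concentrated expression of degree $c$ with value $w$,}\\
\text{either }(j,k)=(1,c)\text{ or }(j,k)=(c-1,0).
\end{gathered}
\end{equation}

By symmetry, we can assume that $E=g_1\cdots g_cf$ and that $\varphi T_E$ is degenerate at $1$. Let $E_1:=g_3\cdots g_cf$, with value $w_1$ in $M$. Then $\varphi(w_1)=m$, and $w_1\neq w$ by \eqref{eq:minimal}. By $(H_{c-1})$ we have $w_1=\bar w$, so $w=g_1g_2\bar w$, and \eqref{eq:minimal} forces $\ell(m)=c-2$. The tensors $\varphi(d_1T_E)$ and $\varphi T_{E_1}$ have composite $\delta(m)$ and $c-2$ junctions. We therefore have two equalities
$$\varphi T_E=\varphi(e_1T_E),\qquad\varphi(d_1T_E)=\varphi T_{E_1}.$$

Let $\sigma$ now be the collapse that does not keep the copy of the last letter. We have
$$\sigma|T_E|=w,\qquad\sigma|e_1T_E|=\sigma|d_1T_E|,\qquad\sigma|T_{E_1}|=w_1.$$
As $w\neq w_1$, lemma \ref{lemma:exchange} applies to one of the two equalities. One of the tensors $\varphi T_E$ and $\varphi T_{E_1}$ is thus concentrated at a letter other than the last one. The tail of this tensor at its penultimate index is $g_cf$. Remark \ref{rem:heads} then provides a grouplike $h$ with $g_cf=fh$ in $L$. This is a defining relation of $M$, so
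$$w=g_1\cdots g_{c-1}\,f\,h.$$
This expression has degree $c$ and is concentrated at $c-1$. As $0<c-1<c$, this contradicts \eqref{eq:ends}.

\medskip
Hence $\varphi:M\to L$ is injective. It is surjective by lemma \ref{lemma:expression}, and it is the identity on shapes, so $\varphi:Y\to X$ is an isomorphism.
\end{proof}

\subsection{Two examples of non-noetherian shape}

In a cocategory of the form $X_{\A}$, the category $L$ is generated by the two images of $K$ and the grouplikes. The two cocategories below have morphisms that change level but no grouplike, so they are not of this form.

\begin{example}
Let $K$ be the ordered set $\mathbb Q$. Define a morphism from $P:\mathbb Q\to D$ to $Q:\mathbb Q\to D$ to be a family of arrows $\alpha_{k,l}:P(k)\to Q(l)$, for $k<l$, natural in $k$ and $l$. The identity of $P$ is given by the arrows $P(k)\to P(l)$. The composite is $(\alpha\beta)_{k,l}:=\alpha_{k,j}\beta_{j,l}$, which does not depend on the choice of $k<j<l$. For vector spaces and real indices, these are the observable morphisms of persistence modules (\cite{CCS}).

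This defines a right adjoint for which $L$ is the poset made of two copies of $\mathbb Q$, with $k^0\leq l^1$ exactly when $k<l$. There is no morphism between $k^0$ and $k^1$.
\end{example}

\begin{example}
The idempotent completion is a right adjoint whose shape is the monoid $\{1,e\}$ with $e^2=e$. The category $L$ is generated over $K\amalg K$ by one morphism $m$ satisfying $m=e^0me^1$, and $p(m)=e$. This is the only morphism that changes level, and it does not lie over the identity.
\end{example}

\end{document}
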